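\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand{\m}{\mathbf m}
\newcommand{\K}{\mathcal K}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\title{The growth rate and density of connected sets in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is connected if it induces a connected subgraph. For every $d\geq3$ we determine the exponential growth rate of the number of connected sets, and the size of a typical connected set, in connected $d$-regular graphs with few short cycles. This covers graphs of large girth and random regular graphs. A cubic graph of this kind has $(1.8116\ldots+o(1))^n$ connected sets, almost all of order $(0.6275\ldots+o(1))n$. We show that for every $d\geq4$ the growth rate can be raised by introducing well-separated cycles, whereas for cubic graphs well-separated cycles of any fixed length lower it. Finally, we prove that every cubic graph has $O(1.8576^n)$ connected sets. The maximum growth rate for cubic graphs, which Vince asked for, was known to lie between about $1.792$ and $1.935$. It therefore lies between $1.8116$ and $1.8576$, and we conjecture that the lower bound is exact.
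\end{abstract}

\section{Introduction}\label{intro}
When the nodes of a network are unreliable, one measure of its robustness is the number of ways in which the survivors can remain connected. If each node has a limited number of links, we would like to know how large this number can be, which networks approach the limit, and how big a typical surviving part is.

For trees, the study of the average order of a connected subgraph goes back to Jamison \cite{Jam83}. Kroeker, Mol and Oellermann \cite{KMO18} extended it to connected induced subgraphs of general graphs, and Vince \cite{Vin21} raised several questions about the role of vertex degrees. Haslegrave \cite{Has22} showed that the average is asymptotically half the order of the graph when the minimum degree tends to infinity. Chen and Ma \cite{CM26} recently proved Vince's conjecture that it is at least half the order whenever the minimum degree is at least $3$. The number of connected sets has also been studied for a separate reason: it controls the running time of exact algorithms for problems such as the travelling salesman problem \cite{BHKK,KKKK}.

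All our graphs are finite and simple. A non-empty set $S\subseteq V(G)$ is a \textit{connected set} if $G[S]$ is connected. For an $n$-vertex graph $G$, let $N(G)$ be the number of connected sets, and let the \textit{density} $D(G)$ be their average order divided by $n$. As in \cite{Has22,Vin21}, put $c(G)=\frac12\sqrt[n]{N(G)}$, and let $c_d$ be the limit superior of $c(G)$ over connected $d$-regular graphs.

\begin{quest}[{\cite[Question 5]{Vin21}}]\label{q5}What is the value of $c_3$?\end{quest}

We quote earlier bounds, to three decimal places, in terms of the growth rate $2c_3$. Vince gave the lower bound $1.554$, and Haslegrave gave the bounds $1.627$ and $1.956$. In the algorithms literature, Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK} had obtained the upper bound $1.968$, and Kangas, Kaski, Korhonen and Koivisto \cite{KKKK} the bounds $1.765$ and $1.935$. Cambie, Goedgebeur and Jooken \cite{CGJ} raised the lower bound to $1.792$, showed that $2c_4\geq1.897$, and noted that a conjecture of theirs on Moore graphs would give $2c_3\leq1.821$.

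All of these lower bounds come from small graphs joined in a ring. Analogy with spanning trees \cite{McK83} and forests \cite{WLD26} suggests looking instead at graphs of large girth. The growth rates for small $d$ have been estimated experimentally \cite{PIM08}, but to our knowledge the growth rate for large girth has not been determined for any $d\geq3$.

Our main result, Theorem \ref{thm:girth}, determines it for every $d$, together with the density. Put $k=d-1$, and let $(\xi,\eta)$ be the unique solution in $(0,1)^2$ of
\begin{equation}\label{fixed}
\xi^k=\eta+\eta^2+\cdots+\eta^{k-1},\qquad (1-\xi)(1+\xi^k)=\eta^k.
\end{equation}
Define
\[\kappa=\xi^2+2(1-\xi)(1-\eta),\qquad \nu=1+\xi^d-\eta^d,\qquad \gamma_d=\frac{\nu}{2\kappa^{d/2}},\qquad \rho_d=\frac{1-\eta^d}{\nu}.\]
We show that $c(G)\to\gamma_d$ and $D(G)\to\rho_d$ along any sequence of connected $d$-regular graphs with few short cycles. For $d=3$, the number $\xi=0.7748\ldots$ is the positive root of $\xi^4+\xi^3-\xi^2+\xi-1$, and $\eta=\xi^2$. The first few values, rounded, are as follows.
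\[\begin{array}{c|ccc}
d&3&4&5\\\hline
2\gamma_d&1.8116&1.9280&1.9675\\
\rho_d&0.6275&0.5618&0.5343
\end{array}\]

We then ask whether large girth is best, and find that cubic graphs are exceptional. For every $d\geq4$ we have $c_d>\gamma_d$, even if we insist on any fixed lower bound for the girth. For $d=3$, well-separated cycles of any fixed length reduce the growth rate (Theorem \ref{thm:cycles}). Finally, we prove an upper bound for all cubic graphs (Theorem \ref{thm:upper}), which gives
\[1.8116<2\gamma_3\leq2c_3\leq(250/21)^{1/4}<1.8576.\]
This removes about two thirds of the previous gap. It does not settle Question \ref{q5}; we conjecture that the answer is $\gamma_3$.

The constants $\gamma_d$ and $\rho_d$ are those predicted by the Bethe, or cavity, approximation. Deducing such formulae from the convergence of a recursion on trees is an established strategy; see Bandyopadhyay and Gamarnik \cite{BG08} and Dembo and Montanari \cite{DM10}. Here there are two obstacles. Connectedness is not a local constraint, and the recursion is two-dimensional and not monotone, with a second, degenerate fixed point. Our upper bound reveals a random set one vertex at a time, as Haslegrave's does, and controls the process by the square root of a Bethe partition function.

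\section{Regular graphs with few short cycles}\label{sec:girth}
In this section and the next, $d\geq3$ is fixed and $k=d-1$. We write $a=b\pm\eps$ to mean $\abs{a-b}\leq\eps$. Sequences $G_n$ consist of $n$-vertex graphs, with $n$ ranging over an infinite set. A sequence has \textit{few short cycles} if for each fixed $\ell$ the number of $\ell$-cycles is $o(n)$.

Put $p(y)=y+\cdots+y^{k-1}$ and $h(x)=(1-x)(1+x^k)$. Since $x^k+kx^{k-1}(1-x)\leq1$ on $[0,1]$, we have
\begin{equation}\label{hprime}-h'(x)=1+x^k-kx^{k-1}(1-x)\geq2x^k.\end{equation}
So $h$ decreases from $1$ to $0$. The first equation of \eqref{fixed} makes $\eta$ an increasing function of $\xi$, and hence \eqref{fixed} does have a unique solution.

We begin by relaxing connectedness, allowing a set to have several components but penalising small ones. A \textit{message} is a pair $(x,y)$ with $x,y\leq1$ and $x+y\geq1$. We allow the vertices of a graph $H$ to have \textit{stubs}, each stub $j$ carrying a message $(x_j,y_j)$. Given parameters $t>0$ and $0<z\leq1$, the \textit{weight} of a possibly empty set $S\subseteq V(H)$ is
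\[w_H(S)=t^{\abs S}\prod_{j\text{ at }V(H)\setminus S}x_j\ \prod_{C}\bigl(1-\pi(C)\bigr),\qquad\text{where}\quad\pi(C)=z^{\abs C}\prod_{j\text{ at }C}y_j\]
and $C$ runs over the components of $H[S]$. Let $Z(H)$ be the sum of all the weights.

Stubs stand for parts of the graph which have been summed out. Suppose $H$ is connected and has a root $v$. Let $w_0$ be the total weight of the sets avoiding $v$. Let $w_1$ and $w_2$ be the total weights of the sets containing $v$ when the factor $1-\pi(C)$ for the component containing $v$ is replaced by $1$ and by $\pi(C)$ respectively. The \textit{message of $H$} is
\[(x,y)=\Bigl(\frac{w_0+w_1-w_2}{w_0+w_1},\ \frac{w_0+w_2}{w_0+w_1}\Bigr).\]
Suppose that $H$ is joined to the rest of a larger graph by a bridge $vu$. Summing over $S\cap V(H)$, separately for $u\notin S$ and $u\in S$, shows that we may replace $H$ by a stub at $u$ carrying this message, at the cost of an overall factor $w_0+w_1$. Adding $v$ to a set avoiding it shows that $w_1\geq tw_0$, so
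\begin{equation}\label{sum}x+y=1+\frac{w_0}{w_0+w_1}\leq1+\frac1{1+t}.\end{equation}

In particular, the message of a single vertex with $k$ stubs is
\begin{equation}\label{rec}
f\bigl((x_j,y_j)_{j=1}^k\bigr)=\Bigl(1-\frac{Q}{1+P},\ 1-\frac{1-Q}{1+P}\Bigr),\qquad P=\frac1t\prod_jx_j,\quad Q=z\prod_jy_j,
\end{equation}
and the message of a tree is found by iterating $f$. When $t=z=1$, equations \eqref{fixed} say that $\m=(\xi,\eta)$ satisfies $f(\m,\ldots,\m)=\m$. The point $(0,1)$ is also fixed, and our first lemma shows that it repels. Call $1-y$ the \textit{margin} of $(x,y)$, and let $\K$ be the set of messages with $x+y\leq1.51$ and margin at least $0.1$.

\begin{lem}\label{lem:escape}Let $t\geq0.99$. Every output of $f$ has $x+y\leq1.51$ and margin at least $(1-z)/3$. If all inputs have $x+y\leq1.51$ and margin at least $\tau$, where $\tau\leq0.1$, then the output has margin at least $1.1\tau$.\end{lem}
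\begin{proof}The first statement follows from \eqref{sum} and \eqref{rec}. For the second, let $u=(y_1+y_2)/2$. By the AM--GM inequality, $Q\leq u^2$ and $P\leq\min\{1,1.51-u\}^2/0.99$. If $u\geq0.8$ then $P<0.51$, and the margin $(1-Q)/(1+P)$ is at least $1.8(1-u)/1.51\geq1.1\tau$. Otherwise it is at least $0.36/2.02>0.11$.\end{proof}

It follows that $f(\K^k)\subseteq\K$ and that $\m\in\K$. The next lemma is the heart of the argument.

\begin{lem}\label{lem:attract}Let $t=z=1$, and define $\K_0=\K$ and $\K_{r+1}=f(\K_r^k)$. Then the nested compact sets $\K_r$ have intersection $\{\m\}$.\end{lem}
\begin{proof}Let $\Omega$ be the intersection. It contains $\m$, and by compactness $\Omega\subseteq f(\Omega^k)$. Write $x_-,x_+,y_-,y_+$ for the extreme values of the coordinates on $\Omega$, so that $y_+\leq0.9$. The first coordinate of $f$ increases with $P$ and decreases with $Q$, while the second increases with both. Applying this at points where the extremes are attained gives
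\begin{equation}\label{extremes}
h(x_-)\leq y_+^k,\qquad h(x_+)\geq y_-^k,\qquad p(y_+)\leq x_+^k,\qquad p(y_-)\geq x_-^k.
\end{equation}

First suppose $k\geq3$. Using \eqref{extremes}, \eqref{hprime} and the fact that $p'(y)/y^{k-1}$ is decreasing, we get
\begin{align*}
y_+^k-y_-^k\geq h(x_-)-h(x_+)&\geq\frac{2x_-}{k}(x_+^k-x_-^k)\\
&\geq\frac{2x_-}{k}\bigl(p(y_+)-p(y_-)\bigr)\geq\frac{2x_-\,p'(y_+)}{k^2y_+^{k-1}}(y_+^k-y_-^k).
\end{align*}
We claim that the last fraction exceeds $1$. Note that $p(y_+)\leq1$. If $k=3$ then $y_+<0.619$, so $h(x_-)<0.238<h(0.85)$ and $x_->0.85$; the fraction is then greater than $1.1$. If $k\geq4$ then $y_+<0.55$ and $x_-\geq1-y_+^k>0.9$; since $p'(0.55)>3$, the fraction is greater than $5.4/(k^2\,0.55^{k-1})>2$. Hence $y_+=y_-$, and then $x_+=x_-$ by \eqref{extremes}.

For $k=2$ the inequalities \eqref{extremes} are not sufficient, and we use $x+y$ as a third coordinate. We first show the following.
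\begin{quote}If $x+y\leq\sigma\leq3/2$ on $\Omega$, and $y_0\in[0.64,0.9]$ satisfies $(\sigma-y_0)^2<y_0$, then $y_+\leq y_0$.\end{quote}
Write a point of $\Omega$ attaining $y_+$ as the output of two inputs from $\Omega$, and let $u\leq y_+$ be the mean of their second coordinates. As in Lemma \ref{lem:escape},
\[1-y_+\geq\frac{1-u^2}{1+\min\{1,\sigma-u\}^2}.\]
If $u\geq y_0$ then the right-hand side exceeds $1-u$, which is impossible. If $u\leq1/2$ then it is at least $3/8>1-y_0$. On $[1/2,y_0]$ the function $1-u^2-(1-y_0)(1+(\sigma-u)^2)$ is concave, and it is positive at both ends, so the right-hand side again exceeds $1-y_0$. This proves the statement.

By \eqref{sum} we may apply it with $\sigma=3/2$ and $y_0=0.68$. Then \eqref{extremes} gives, in turn,
\[h(x_-)\leq0.4624<h(0.68),\qquad y_-\geq x_-^2>0.4624,\qquad h(x_+)>0.2138>h(0.88).\]
So $x_+<0.88$, and $x+y=1+P/(1+P)<1.437$ on $\Omega$. Applying the statement again with $\sigma=1.437$ and $y_0=0.64$ gives $h(x_-)\leq0.4096<h(0.73)$, so that $x_->0.73$ and $y_->0.5329$. Consequently any two inputs from $\Omega$ give
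\begin{equation}\label{box}0.53\leq P\leq0.78,\qquad0.28\leq Q\leq0.41.\end{equation}

The derivative of the map $(\log P,\log Q)\mapsto(\log x,\log y)$ given by \eqref{rec} is
\[J=\begin{pmatrix}a_1&-a_2\\a_3&a_4\end{pmatrix},\qquad a_1=\frac{Pa_2}{1+P},\quad a_2=\frac Q{1+P-Q},\quad a_3=\frac{P(1-Q)}{(1+P)(P+Q)},\quad a_4=\frac Q{P+Q}.\]
On \eqref{box} we have $a_2<0.367$, $a_1<0.162$ and $a_2\leq a_4<0.44$. Since $(1+P)(P+Q)\geq P(1+\sqrt Q)^2$, we also have $a_3\leq(1-\sqrt Q)/(1+\sqrt Q)<0.31$. Lastly,
\[a_1+a_2=\frac{Q(1+2P)}{(1+P)(1+P-Q)}<0.493,\]
because this expression decreases with $P$ and increases with $Q$.

Now use the norm $\max\{\abs\alpha,\abs\beta,\abs{\alpha+\beta}\}$ on vectors $(\alpha,\beta)$. Its unit ball is the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. Up to sign, their images under $J$ are $(a_1,a_3)$, $(-a_2,a_4)$ and $(a_1+a_2,a_3-a_4)$. Each has norm less than $0.493$; for the last, the sum of the coordinates lies between $-a_4$ and $a_1+a_3$. Let $\Delta$ be the diameter of $\Omega$ in this norm, in logarithmic coordinates. Two pairs of inputs from $\Omega$ give values of $(\log P,\log Q)$ at distance at most $2\Delta$, and \eqref{box} is convex in these coordinates. Hence $\Delta\leq0.986\Delta$, and $\Delta=0$.
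\end{proof}

Call a stub \textit{standard} if it carries $\m$. A rooted tree is \textit{$r$-standard} if every vertex has $k$ children and stubs in total, and all stubs at vertices of depth less than $r$ are standard.

\begin{cor}\label{cor:tree}For every $\eps>0$ there exist $r_0$ and $\delta\in(0,0.01)$ such that the following hold whenever $\abs{t-1}\leq\delta$ and $1-\delta\leq z<1$.
\begin{enumerate}
\item[(a)] An $r_0$-standard tree of height at most $r_0$, all of whose stubs carry messages in $\K$, has message within $\eps$ of $\m$.
\item[(b)] For some $r$ depending only on $\eps$ and $z$, every $r$-standard tree has message within $\eps$ of $\m$.
\end{enumerate}\end{cor}
\begin{proof}Choose $r_0$ so that $\K_{r_0}$ lies within $\eps/2$ of $\m$. When $t=z=1$, the message of a tree as in (a) lies in $\K_{r_0}$. There are finitely many shapes of tree, so (a) follows by uniform continuity. For (b), Lemma \ref{lem:escape} shows that if $r$ is large then all vertices of depth $r_0+1$ send messages in $\K$, and we can apply (a).\end{proof}

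Next we show that when $z<1$, the part of a graph outside a tree-like region acts almost like a collection of stubs. To \textit{cut} an edge is to delete it and add a standard stub at each end. For $B\subseteq V(H)$, an \textit{extension} of $H[B]$ is obtained by keeping the stubs at $B$ and replacing each edge leaving $B$ by a stub with an arbitrary message.

\begin{lem}\label{lem:local}Suppose $H[B]$ is connected, $b$ edges leave $B$, and none of them lies on a cycle of length less than $g$, where $g>\abs B$. Then for each $U\subseteq V(H)\setminus B$ there is an extension $H_U$ of $H[B]$ and a number $\omega_U\geq0$ such that, for all $T\subseteq B$,
\[\bigl(1-z^{g-\abs B}\bigr)^b\,\omega_U\,w_{H_U}(T)\leq w_H(T\cup U)\leq\omega_U\,w_{H_U}(T).\]
This remains true, with the same $\omega_U$, if an edge of $H[B]$ is cut in both $H$ and $H_U$.\end{lem}
\begin{proof}Call a component $C$ of $H[U]$ \textit{large} if at least two edges join it to $B$. These edges lie on a cycle in $B\cup C$, so $\abs C\geq g-\abs B$. In $w_H(T\cup U)$, replace by $1$ the factor of each component which contains a large component of $H[U]$. This changes at most $b$ factors, each of which was at least $1-z^{g-\abs B}$.

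Now replace each edge from $B$ to an outside vertex $u$ by a stub. Its message is $(1,1)$ if $u\notin U$, is $(1,0)$ if $u$ lies in a large component, and is $(1-\pi(C),\pi(C))$ if $u$ lies in any other component $C$. The modified weight is then exactly $w_{H_U}(T)$ times a factor $\omega_U$ which involves only vertices outside $B$. Cutting an edge of $H[B]$ affects none of this.\end{proof}

A graph is \textit{standard} if every vertex has $d$ edges and stubs in total, and all stubs are standard. So a $d$-regular graph without stubs is standard, and cutting edges preserves the property.

\begin{lem}\label{lem:cut}For every $\eps>0$ there is $\delta>0$, and for each $z\in[1-\delta,1)$ there is $g$, such that the following holds whenever $\abs{t-1}\leq\delta$. Let $v$ be a vertex of a standard graph $H$, and suppose that no cycle of length less than $g$ passes within distance $g$ of $v$. Then
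\begin{enumerate}
\item[(a)] the sets containing $v$ make up a proportion $\rho_d\pm\eps$ of $Z(H)$;
\item[(b)] cutting an edge at $v$ increases $\log Z(H)$ by $\log\kappa\pm\eps$.
\end{enumerate}\end{lem}
\begin{proof}Apply Corollary \ref{cor:tree}(b) with a sufficiently small error, and let $B$ be the ball of radius $r+1$ about $v$. For large $g$, the graph $H[B]$ is a tree and the error factor in Lemma \ref{lem:local} is as close to $1$ as we wish. It therefore suffices to prove both statements, with error $\eps/2$, for every extension of $H[B]$.

In an extension, the $d$ messages arriving at $v$ are close to $\m$. The proportion in (a) is
\[\frac{t(1-z\prod y_j)}{t(1-z\prod y_j)+\prod x_j},\]
which is close to $\rho_d$. For (b), define
\[\langle(x,y),(x',y')\rangle=xx'+(1-x)(1-y')+(1-y)(1-x'),\]
so that $\langle\m,\m\rangle=\kappa$. If a rooted graph has message $m$, and we add a stub carrying $m'=(x',y')$ at the root, then the total weight becomes
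\begin{equation}\label{pairing}w_0x'+w_1-w_2y'=(w_0+w_1)\langle m,m'\rangle.\end{equation}
Let $m_1$ and $m_2$ be the messages of the trees on the two sides of the edge. By \eqref{pairing}, cutting the edge multiplies the total weight by $\langle m_1,\m\rangle\langle m_2,\m\rangle/\langle m_1,m_2\rangle$. Both messages are close to $\m$, so this is close to $\kappa$.\end{proof}

\begin{cor}\label{cor:Z}Let $t=1$ and $\eps>0$. If $z<1$ is sufficiently close to $1$, then every sequence $H_n$ of standard graphs with few short cycles satisfies
\[\log Z(H_n)=n\log\nu-e(H_n)\log\kappa\pm\eps n\]
for large $n$.\end{cor}
\begin{proof}Cutting an edge changes each weight by a factor which is bounded above and below in terms of $z$, since every factor $1-\pi(C)$ lies in $[1-z,1]$. Take $g$ from Lemma \ref{lem:cut}, applied with error $\eps/d$. First cut the $o(n)$ edges on cycles shorter than $g$, changing $\log Z$ by $o(n)$. Then cut the other edges one at a time, using Lemma \ref{lem:cut}(b). We are left with $n$ isolated vertices, each of total weight $\xi^d+1-z\eta^d$, which is close to $\nu$.\end{proof}

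It remains to undo the relaxation. For a graph $G$ without stubs and $z<1$, we clearly have
\begin{equation}\label{easy}\sum_{S\text{ connected}}t^{\abs S}\leq\frac{Z(G)}{1-z}.\end{equation}
The reverse inequality nearly holds as long as the graph grows faster than linearly.

\begin{lem}\label{lem:join}Let $G_n$ be connected graphs without stubs. Suppose that, for each sufficiently large fixed $r$, all but $o(n)$ of the balls of radius $r$ in $G_n$ have at least $r^2$ vertices. Let $t=1$ and $\eps>0$. If $z$ is sufficiently close to $1$, then $Z(G_n)\leq e^{\eps n}N(G_n)$ for large $n$.\end{lem}
\begin{proof}Let $A$ be a maximal set of vertices at mutual distance greater than $2r$, so that $\abs A\leq n/r^2+o(n)$. Let $Y$ be any set of vertices. Every vertex is within distance $2r$ of $A$, so joining the pairs in $A\cup Y$ at distance at most $4r+1$ gives a connected graph. Replacing the edges of one of its spanning trees by shortest paths, we find a connected set $W\supseteq Y$ with $\abs W\leq(4r+1)(\abs A+\abs Y)$.

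If every component of $G_n[S]$ meets $Y$, then $S\cup W$ is connected. So there are at most $2^{\abs W}N(G_n)$ such sets $S$. If $Y$ contains each vertex independently with probability $1-z$, then the expected number of these sets is exactly $Z(G_n)$. Hence
\[Z(G_n)\leq2^{(4r+1)\abs A}\bigl(1+(1-z)2^{4r+1}\bigr)^nN(G_n).\]
Take $r$ large, and then $z$ close to $1$.\end{proof}

\begin{thm}\label{thm:girth}Let $d\geq3$, and let $G_n$ be a sequence of connected $d$-regular graphs with few short cycles. Then $c(G_n)\to\gamma_d$ and $D(G_n)\to\rho_d$. Moreover, for each $\eps>0$, all but an exponentially small proportion of the connected sets of $G_n$ have order $(\rho_d\pm\eps)n$.\end{thm}
\begin{proof}The hypothesis of Lemma \ref{lem:join} holds, since almost all balls of any fixed radius are trees. Combining that lemma with \eqref{easy} and Corollary \ref{cor:Z}, and letting $z\to1$, gives
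\[\frac1n\log N(G_n)\to\log\nu-\frac d2\log\kappa=\log(2\gamma_d).\]

For the rest, take $\delta$ from Lemma \ref{lem:cut} with error $\eps/4$, and write $Z_t$ for $Z(G_n)$ at parameter $t$. By Lemma \ref{lem:join}, we may fix $z\in[1-\delta,1)$ such that $Z_1\leq(1+\delta)^{\eps n/4}N(G_n)$ for large $n$. The derivative of $\log Z_t$ with respect to $\log t$ is the weighted average of $\abs S$. By Lemma \ref{lem:cut}(a), this is $(\rho_d\pm\eps/2)n$ for large $n$, uniformly for $\abs{t-1}\leq\delta$. So by \eqref{easy}, the number of connected sets of order greater than $(\rho_d+\eps)n$ is at most
\[\frac{(1+\delta)^{-(\rho_d+\eps)n}Z_{1+\delta}}{1-z}\leq\frac{(1+\delta)^{-\eps n/2}Z_1}{1-z}\leq\frac{(1+\delta)^{-\eps n/4}}{1-z}N(G_n).\]
Sets of order less than $(\rho_d-\eps)n$ are treated in the same way, with $t=1-\delta$. It follows that $D(G_n)\to\rho_d$.\end{proof}

A uniformly random $d$-regular graph is connected with high probability, and its expected number of $\ell$-cycles is bounded for each fixed $\ell$; see \cite{Wor99}. We therefore have the following.

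\begin{cor}\label{cor:random}If $G_n$ is a uniformly random $d$-regular graph, then $c(G_n)\to\gamma_d$ and $D(G_n)\to\rho_d$ in probability. In particular, $c_d\geq\gamma_d$.\end{cor}

\section{The effect of short cycles}\label{sec:cycles}
We now ask whether short cycles can improve on $\gamma_d$. Let $C_\ell$ be the standard graph on an $\ell$-cycle, and let $P_\ell$ be obtained by cutting one of its edges. With $t=z=1$, put
\[\theta_\ell=\frac{\kappa Z(C_\ell)}{Z(P_\ell)}>0.\]
By Lemma \ref{lem:cut}(b), this compares the value of an edge which closes an $\ell$-cycle with that of an edge in a tree-like region. The signed transfer matrix used below is similar to the low-rank approximations to the random-cluster model in \cite{BBC23}.

\begin{lem}\label{lem:theta}If $d=3$ then $\theta_\ell<1$ for every $\ell\geq3$. If $d\geq4$ then $\theta_\ell>1$ for infinitely many $\ell$.\end{lem}
\begin{proof}Put $\mu=\eta^{d-2}$ and $\Lambda=1+\xi^k$. Expand the factors $1-\pi(C)$ by labelling each component $+$ or $-$, and label the vertices outside the set $0$. With rows and columns in the order $0,+,-$, let
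\[A=\begin{pmatrix}1&1&1\\1&1&0\\1&0&-1\end{pmatrix},\qquad W=\begin{pmatrix}\xi^{d-2}&0&0\\0&1&0\\0&0&-\mu\end{pmatrix},\qquad\mathbf v=\begin{pmatrix}\xi\\1\\\eta\end{pmatrix}.\]
Weight edges by $A$ and vertices by $W$. A path of $j$ vertices labelled $-$ then receives the correct weight $-\mu^j$, but the whole cycle labelled $-$ receives $\mu^\ell$ in place of $-\mu^\ell$. So
\[Z(C_\ell)=\operatorname{tr}(AW)^\ell-2\mu^\ell,\qquad Z(P_\ell)=\mathbf v^TW(AW)^{\ell-1}\mathbf v.\]
By \eqref{fixed} we have $AW\mathbf v=\Lambda\mathbf v$. Also $\mathbf v^TW\mathbf v=\nu=\Lambda\kappa$, by \eqref{pairing} for a single vertex with $k$ standard stubs. Thus $Z(P_\ell)=\Lambda^\ell\kappa$. Writing $\lambda_1,\lambda_2$ for the other eigenvalues of $AW$, and using its trace and determinant, we obtain
\[\theta_\ell=1+\frac{\lambda_1^\ell+\lambda_2^\ell-2\mu^\ell}{\Lambda^\ell},\qquad\lambda_1+\lambda_2=\xi^{d-2}+\mu-\xi^k,\qquad\lambda_1\lambda_2=\frac{\xi^{d-2}\mu}{\Lambda}.\]

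If $d=3$ then $\mu=\xi^2$, $\lambda_1+\lambda_2=\xi$ and $\lambda_1\lambda_2=\xi^3/(1+\xi^2)$. Since $1+\xi^2<4\xi$, the two eigenvalues are complex conjugates. Since $\xi+\xi^3>1$, their modulus is less than $\mu$. So $\theta_\ell<1$.

If $d\geq4$ then $\eta+\eta^2\leq\xi^k<1$. Hence $\eta^2+\eta^3<1$, and
\[\frac{\xi^{d-2}}\Lambda\geq\frac{\xi^k}{1+\xi^k}\geq\frac{\eta+\eta^2}{1+\eta+\eta^2}>\eta^2\geq\mu.\]
So $\lambda_1\lambda_2>\mu^2$. Whether the eigenvalues are real or conjugate, there are infinitely many $\ell$ with $\lambda_1^\ell+\lambda_2^\ell\geq(\lambda_1\lambda_2)^{\ell/2}$, and $\theta_\ell>1$ for all sufficiently large such $\ell$.\end{proof}

Given $L$, call a cycle \textit{short} if it has length at most $L$. A sequence of connected $d$-regular graphs is \textit{$(L,R)$-sparse} if distinct short cycles are at distance at least $R$, and the minimum length of the other cycles tends to infinity.

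\begin{prop}\label{prop:sparse}For every $L\geq3$ and $\eps>0$ there is $R$ such that every $(L,R)$-sparse sequence satisfies
\[\log N(G_n)=n\log(2\gamma_d)+\sum_{C\text{ short}}\bigl(\log\theta_{\abs C}\pm\eps\bigr)+o(n).\]\end{prop}
\begin{proof}Let $t=1$. Choose $\eps'>0$ so that, for $\ell\leq L$, the quantity $\log(Z(C_\ell)/Z(P_\ell))$ changes by at most $\eps/2$ if $z$ and the messages on the stubs of the cycle change by at most $\eps'$. Take $r_0$ and $\delta\leq\eps'$ from Corollary \ref{cor:tree} with error $\eps'$. Choose $s$ with $1.1^s\geq2^{L+1}$, and set $R=r_0+s+2$. It is important that $R$ does not depend on $z$. Now fix $z\in[1-\delta,1)$.

We cut one edge of each short cycle in turn. Consider the step for a cycle $C$, and let $H$ be the current graph. Take $r$ large in terms of $z$. Let $B$ consist of the vertices within distance $r$ of $C$, together with all short cycles meeting them. For large $n$, every cycle of $H[B]$ is short, and Lemma \ref{lem:local} applies with an error factor as close to $1$ as we wish. We claim that in any extension of $H[B]$, all messages arriving at $C$ are within $\eps'$ of $\m$.

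In an extension, every edge not on a short cycle is a bridge. So we can calculate the messages sent towards $C$ by working inwards. Each step is either an \textit{ordinary} step, applying $f$, or a \textit{cycle} step, finding the message of a short cycle with stubs. In a cycle step we have $w_0+w_1\leq2^L$, while the set of all vertices of the cycle contributes $1-\pi$ to $w_1-w_2$. The margin $(w_1-w_2)/(w_0+w_1)$ of the output is therefore at least $2^{-L}$ times both $1-z$ and the margin of any input. Thus every step produces a message with margin at least $2^{-L}(1-z)$, and with $x+y\leq1.51$ by \eqref{sum}.

Take a message sent towards $C$ from a vertex at distance $r_0+2$. Trace it backwards, always following an input of least margin. Stop on reaching either a standard stub or a step having one of the new stubs as an input. Going forwards along the resulting chain, each ordinary step multiplies the margin by at least $1.1$ or leaves it at least $0.1$, by Lemma \ref{lem:escape}. Each cycle step loses a factor of at most $2^L$, and is followed by at least $s$ ordinary steps. So if the margin is at least $0.1$ at some point of the chain, it is at least $0.1$ at the end. This holds at the start if the chain begins at a standard stub. Otherwise the number of steps tends to infinity with $r$, so it holds at some point provided $r$ is large. Hence the message lies in $\K$, and Corollary \ref{cor:tree}(a) proves the claim.

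By Lemma \ref{lem:local} and the choice of $\eps'$, cutting the edge of $C$ increases $\log Z$ by $\log\kappa-\log\theta_{\abs C}\pm\eps$. After all these cuts the girth tends to infinity, so Corollary \ref{cor:Z} applies to what is left. This gives the required formula for $\log Z(G_n)$, with a further error which is an arbitrarily small multiple of $n$ if $z$ is close to $1$.

In the graph left after the cuts, all degrees are at least $2$ and no two vertices of degree $2$ are adjacent. Balls therefore grow exponentially, and Lemma \ref{lem:join} applies to $G_n$. Together with \eqref{easy}, it completes the proof on letting $z\to1$.\end{proof}

\begin{thm}\label{thm:cycles}\mbox{}
\begin{enumerate}
\item[(a)] For every $d\geq4$ and every $g$, there is a sequence of connected $d$-regular graphs of girth at least $g$ with $\liminf c(G_n)>\gamma_d$. In particular, $c_d>\gamma_d$.
\item[(b)] For every $L\geq3$ there is $R$ such that every $(L,R)$-sparse sequence of cubic graphs has $\limsup c(G_n)\leq\gamma_3$. The inequality is strict if $G_n$ has $\Omega(n)$ short cycles.
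\end{enumerate}\end{thm}
\begin{proof}Part (b) follows from Lemma \ref{lem:theta} and Proposition \ref{prop:sparse}, taking $\eps$ smaller than $-\log\theta_\ell$ for each $3\leq\ell\leq L$.

For (a), choose $\ell\geq g$ with $\theta_\ell>1$, and take $R$ from Proposition \ref{prop:sparse} with $L=\ell$ and $\eps=\frac12\log\theta_\ell$. Attach trees to an $\ell$-cycle so that all vertices at distance less than $R$ from the cycle have degree $d$, and those at distance $R$ are leaves. The resulting graph lacks $b=\ell(d-2)k^R$ edge-ends to be $d$-regular. Substitute a copy of it for each vertex of a connected $b$-regular graph, choosing these graphs to have girth tending to infinity \cite{ES63}. We obtain an $(\ell,R)$-sparse sequence of girth $\ell$, with $\Omega(n)$ cycles of length $\ell$, and Proposition \ref{prop:sparse} gives the result.\end{proof}

\section{An upper bound for all cubic graphs}\label{sec:upper}
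We now drop all assumptions on cycles. We will explore a random set outwards from one of its vertices. When a vertex is found to be in the set, it can connect two further neighbours at once, and we separate these two effects by working with the square of a probability. This is in the spirit of Finner's generalisation of H\"older's inequality \cite{Fin92}. The function which bounds the square is the Bethe partition function of the random-cluster model with $p=1/2$ and $q=1/4$ in an external field. We prove all the properties of it that we need.

Let $H$ be a graph, now without stubs, and let $\z\in[0,1]^{V(H)}$. Consider the following equations, with one unknown $\phi_{uv}$ for each ordered pair of adjacent vertices:
\begin{equation}\label{phi}
\phi_{uv}=\frac12+\frac{5r_{uv}}{2(8-3r_{uv})},\qquad\text{where}\quad r_{uv}=z_u\prod_{w\sim u,\ w\neq v}\phi_{wu}.
\end{equation}
The right-hand side is a power series in $r_{uv}$ with non-negative coefficients summing to $1$. Iterating from zero therefore gives the least non-negative solution. Each $\phi_{uv}$ in this solution is a power series in $\z$ with non-negative coefficients summing to at most $1$. So it takes values in $[1/2,1]$, is continuous and increasing on the cube, and is smooth in the interior. Using this solution, put $\Phi_v=\prod_{u\sim v}\phi_{uv}$ and
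\[\Psi(H,\z)=\prod_{v\in V(H)}\Bigl(1-\frac34z_v\Phi_v\Bigr)\Bigm/\prod_{uv\in E(H)}\Bigl(1-\frac{12}5\bigl(\phi_{uv}-\tfrac12\bigr)\bigl(\phi_{vu}-\tfrac12\bigr)\Bigr).\]

\begin{lem}\label{lem:Psi}The function $\Psi$ has the following properties.
\begin{enumerate}
\item[(a)] $\Psi(H,\z)\geq4^{-\abs H}$.
\item[(b)] If $z_v=0$ then $\Psi(H,\z)=\Psi(H-v,\z')$, where $\z'$ is obtained by halving $z_u$ for each neighbour $u$ of $v$.
\item[(c)] $\Psi$ is concave in each $z_v$, and $\partial^2\log\Psi/\partial z_u\partial z_v\leq0$ in the interior of the cube for $u\neq v$.
\item[(d)] Changing one $z_v$ from $1$ to $0$ multiplies $\Psi$ by at most $4$.
\end{enumerate}\end{lem}
\begin{proof}Each vertex factor is at least $1/4$ and each edge factor lies in $[2/5,1]$, giving (a). If $z_v=0$ then $\phi_{vu}=1/2$ for each neighbour $u$. The factors for $v$ and its edges are then equal to $1$, and the equations on the edges of $H-v$ are those for $\z'$. This gives (b).

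Now regard the $\phi_{uv}$ as free variables in the formula for $\Psi$. Only two factors involve $\phi_{uv}$: the factor for $v$, which is $1-\frac34r_{vu}\phi_{uv}$, and the factor for the edge $uv$. When $\phi_{vu}$ satisfies \eqref{phi}, the latter equals
\[\frac{1-\frac34r_{vu}\phi_{uv}}{1-\frac38r_{vu}}.\]
So at a solution of \eqref{phi}, the partial derivative with respect to each $\phi_{uv}$ vanishes. By the chain rule,
\[\frac{\partial\log\Psi}{\partial z_v}=-\frac{3\Phi_v}{4-3z_v\Phi_v}.\]
Since $\Phi_v$ increases with every coordinate, the mixed derivatives are non-positive. Differentiating again gives
\[\frac1\Psi\frac{\partial^2\Psi}{\partial z_v^2}=-\frac{12}{(4-3z_v\Phi_v)^2}\,\frac{\partial\Phi_v}{\partial z_v}\leq0.\]
This proves (c), with concavity extending to the boundary by continuity. Finally, $\Phi_v\leq1$ gives $\partial\log\Psi/\partial z_v\geq-3/(4-3z_v)$, and integrating proves (d).\end{proof}

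For $M\subseteq V(H)$, let $F(H,M)$ be the probability that every component of $H[S]$ meets $M$, where $S$ is a uniformly random subset of $V(H)$. Let $\z^M$ be $0$ on $M$ and $1$ elsewhere.

\begin{lem}\label{lem:square}If $H$ has maximum degree at most $3$ and every vertex of $M$ has degree at most $2$, then $F(H,M)^2\leq\Psi(H,\z^M)$.\end{lem}
\begin{proof}We use induction on $\abs H$. If $M$ is empty then $F(H,M)=2^{-\abs H}$, and Lemma \ref{lem:Psi}(a) applies. Otherwise choose $v\in M$, write $\Gamma(v)$ for its neighbourhood, and put $M'=M\setminus\{v\}$. Revealing whether $v\in S$ gives
\[F(H,M)=\tfrac12F(H-v,M')+\tfrac12F(H-v,M'\cup\Gamma(v)),\]
and both pairs on the right satisfy the hypothesis.

Let $\psi(s_1,s_2)$ be the value of $\Psi$ on $H-v$ at the vector obtained from $\z^{M'}$ by multiplying the coordinate of the $i$th neighbour of $v$ by $s_i$. If there is no $i$th neighbour then $\psi$ does not depend on $s_i$. By Lemma \ref{lem:Psi}(c), $\psi$ is concave in each variable, and $\psi(0,1)\psi(1,0)\geq\psi(0,0)\psi(1,1)$. Using Lemma \ref{lem:Psi}(b) and the AM--GM inequality,
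\begin{align*}
\Psi(H,\z^M)=\psi\bigl(\tfrac12,\tfrac12\bigr)&\geq\tfrac14\bigl(\psi(0,0)+\psi(0,1)+\psi(1,0)+\psi(1,1)\bigr)\\
&\geq\Bigl(\tfrac12\sqrt{\psi(1,1)}+\tfrac12\sqrt{\psi(0,0)}\Bigr)^2.
\end{align*}
By the induction hypothesis, this is at least $F(H,M)^2$.\end{proof}

\begin{thm}\label{thm:upper}Every cubic graph $G$ on $n$ vertices satisfies $N(G)\leq8n\,(250/21)^{n/4}$.\end{thm}
\begin{proof}The number of connected sets containing a vertex $v$ is $2^{n-1}F(G-v,\Gamma(v))$. By Lemma \ref{lem:square} and Lemma \ref{lem:Psi}(b) and (d),
\[F(G-v,\Gamma(v))^2\leq\Psi\bigl(G,\z^{\Gamma(v)\cup\{v\}}\bigr)\leq4^4\,\Psi(G,\one).\]
When $\z=\one$, the iteration for \eqref{phi} gives the same value on every edge. So each $\phi_{uv}$ is the least positive root of $\phi(8-3\phi^2)=4+\phi^2$, that is, of $(\phi-1)(3\phi-2)(\phi+2)=0$. Thus $\phi_{uv}=2/3$, and
\[\Psi(G,\one)=\Bigl(\frac79\Bigr)^n\Bigl(\frac{15}{14}\Bigr)^{3n/2}=\Bigl(\frac{125}{168}\Bigr)^{n/2}.\]
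Summing over $v$ gives $N(G)\leq8n\,2^n(125/168)^{n/4}$, as required.\end{proof}

Together with Corollary \ref{cor:random}, this gives our bounds for Question \ref{q5}.

\begin{cor}We have $0.9058<\gamma_3\leq c_3\leq\sqrt[4]{125/168}<0.9288$.\end{cor}

\section{Open problems}
The main remaining problem is to close the gap for cubic graphs. Theorems \ref{thm:girth} and \ref{thm:cycles} suggest the following answer to Vince's question.

\begin{conj}We have $c_3=\gamma_3=0.9058\ldots$.\end{conj}

What we have not excluded is a gain from cycles which lie close together. A proof would have to use something particular to degree $3$, since the corresponding statement is false for every larger degree. Even for $d=3$ there is little room to spare: in Lemma \ref{lem:theta} the ratio $\abs{\lambda_1}/\mu$ is about $0.9$. A first step would be to prove the conjecture for graphs whose girth exceeds some fixed constant.

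For $d\geq4$ we have no candidate for $c_d$. Theorem \ref{thm:cycles} shows that some cycles help, but not which arrangement of them is best. It would be interesting to know, for instance, whether nearly extremal $4$-regular graphs must contain linearly many cycles of length at most $6$.

Finally, the algorithms of \cite{BHKK} can be analysed using only those connected sets which are also dominating. The tree recursion for these has an extra coordinate. Does it still converge, and so determine their growth rate in regular graphs of large girth?

\end{document}
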